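\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tabularx}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\vect}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dom}{dom}

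\title{Extending partial automorphisms of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the extension problem for partial automorphisms in the variety of $c$-nilpotent groups, for every $c$. For $c\leq 2$, partial automorphisms of a finite group which extend to automorphisms of some $c$-nilpotent group extend to automorphisms of a finite one. For every $c\geq 3$ this is false, and the existence of a finite extension is undecidable. For groups of prime exponent $p>c$ the extension property holds in every class, and we determine asymptotically the logarithm of the order of the smallest witnesses. We deduce that the automorphism group of the generic $c$-nilpotent group of exponent $p$ has ample generics and a dense locally finite subgroup.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

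Every isomorphism between two subgroups of a finite group $A$ extends to an automorphism of a larger finite group, namely $\Sym(A)$. Philip Hall built his universal locally finite group on this observation \cite{Hall}. Hrushovski proved the corresponding statement for graphs \cite{Hru}, and his theorem was the combinatorial ingredient in the proof of the small index property for the random graph \cite{HHLS}. Herwig and Lascar \cite{HL} then isolated a form of the problem which makes sense in any class of structures. Suppose that some partial automorphisms of a finite structure extend to automorphisms of a member of the class. Do they extend to automorphisms of a \emph{finite} member? They showed that the answer is yes for relational classes defined by finitely many forbidden homomorphisms. Many further classes have been treated since; see \cite{HKN,EG} and the references there. These methods apply mainly to relations and unary functions.

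This paper answers the question for the variety $\Nil_c$ of nilpotent groups of class at most $c$. Hall's argument does not apply as it stands, since it leaves the variety at the first step. For finite $p$-groups with no bound on the class, there are Higman's criterion for embedding an amalgam \cite{Hig} and the criteria of Chatzidakis \cite{Cha} and of Aschenbrenner and Friedl \cite{AF} for realizing a partial automorphism by conjugation. For a fixed class $c$, the closest work concerns amalgams of groups of prime exponent $p>c$. Results of Maier \cite{Mai}, Baudisch \cite{Bau} and d'Elb\'ee, M\"uller, Ramsey and Siniora \cite{DMRS,DMRS2} show that these groups form a Fra\"iss\'e class once a Lazard series is named. Amalgamation produces infinite groups in which partial automorphisms extend. As far as we know, the question of finite extensions had not been decided for any $\Nil_c$ with $c\geq 2$.

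We begin in Section \ref{sec:two} with class $2$, where the answer is positive with no restriction on the primes or on the exponent (Theorem \ref{thm:two}). The finite extension is found inside a group of affine permutations of a central extension, and the automorphisms are induced by quadratic permutations.

The main construction is in Section \ref{sec:three}. For every $c\geq 3$ we obtain a finite group with two partial automorphisms which extend in an infinite member of $\Nil_c$ and in no finite one. Moreover, no algorithm decides whether a finite extension in $\Nil_c$ exists (Theorem \ref{thm:three}). We work with Lie rings through the Lazard correspondence. From the lower central series and multiplication by powers of $p$ we define arbitrarily many pairs of characteristic subsets, the two members of each pair centralizing each other. These pairs are independent enough to encode any finitely presented group, in such a way that finite extensions correspond to its finite quotients. Two ideas from module theory lie behind the encoding: the wildness of pairs consisting of an abelian $p$-group and a subgroup \cite{RS}, and the duality of positive primitive formulas \cite{Her}. Undecidability then comes from a theorem of Slobodskoi. For partial permutations of a set, a problem of this kind was shown to be undecidable by Bridson and Wilton \cite{BW2}. There the extensions have to satisfy prescribed relations, whereas here no relations are imposed on them.

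In Section \ref{sec:p} we show that the obstruction disappears in exponent $p>c$. Hall's permutations can be chosen to respect the Jennings filtration of the group algebra, and they then normalize a $c$-nilpotent subgroup of $\Sym(A)$. This gives the Hrushovski property for Lazard groups, in the coherent form of Siniora and Solecki \cite{SS} (Theorem \ref{thm:eppa}). It also gives finite nilpotent extensions whenever the class is allowed to grow. Here is the resulting picture.

\begin{center}
\small
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
Class of groups & An extension implies a finite extension & Existence of a finite extension\\
\hline
$\Nil_c$ for $c\leq 2$ & yes & decidable\\
\hline
$\Nil_c$ for $c\geq 3$ & no & undecidable\\
\hline
$\Nil_c$ in exponent $p>c$ & yes & decidable\\
\hline
all nilpotent groups & yes & decidable\\
\hline
\end{tabularx}
\end{center}

Hrushovski also asked how large a graph must be in order to extend all partial automorphisms of a given graph; see \cite{Hru,BCHK}. For Lazard groups of order $p^n$ and $c\geq 2$, we show that the worst-case order of a smallest witness is $p^{\kappa_cn^c+O(n^{c-1})}$, where $\kappa_c=(1-1/c)^{c-1}/c!$ (Theorem \ref{thm:size}).

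Finally, Section \ref{sec:generic} draws the consequences for the generic $c$-nilpotent group of exponent $p$. Its automorphism group has ample generics and a dense locally finite subgroup. For ample generics in the case of Hall's group and its relatives, see \cite{Rze}.

\section{Preliminaries}

Throughout, $p$ is a prime and $c\geq 1$. In a group, $[a,b]=a^{-1}b^{-1}ab$. Iterated commutators and Lie brackets are left-normed, and $\gamma_i$ denotes the $i$th term of the lower central series. We use freely that a nilpotent group generated by finitely many elements of finite order is finite.

\subsection{Extension properties}

A \emph{partial automorphism} of a structure is an isomorphism between two of its substructures.

\begin{definition}
A \emph{system} $(A;\varphi_1,\dots,\varphi_r)$ is a finite structure with a tuple of partial automorphisms. A \emph{solution} is a structure $B\supseteq A$ with automorphisms $g_1,\dots,g_r$ such that $g_i$ extends $\varphi_i$. A class $\mathcal C$ has the \emph{Herwig--Lascar property} if every system with a solution in $\mathcal C$ has a finite solution in $\mathcal C$.
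\end{definition}

\begin{definition}
A \emph{witness} for $A$ is a structure $B\supseteq A$ such that every partial automorphism $\varphi$ of $A$ extends to some $\hat\varphi\in\Aut(B)$. It is \emph{coherent} if the extensions can be chosen so that $\widehat{\psi\varphi}=\hat\psi\hat\varphi$ whenever the range of $\varphi$ is the domain of $\psi$. A class of finitely generated structures has the \emph{(coherent) Hrushovski property} if each member has a (coherent) witness in the class.
\end{definition}

Both properties go by the name EPPA in the literature.

\subsection{Lazard series}

A \emph{Lazard series} of length $c$ in a group $A$ is a chain of subgroups
\[A=A_1\geq A_2\geq\dots\geq A_{c+1}=1\]
with $[A_i,A_j]\leq A_{i+j}$, where $A_k=1$ for $k>c$. We use the same term for Lie rings and Lie algebras. The \emph{level} $\lev(a)$ of a nontrivial element is the largest $i$ with $a\in A_i$. A partial automorphism $\varphi$ \emph{preserves} a chain $(A_i)$ if $a\in A_i\Leftrightarrow\varphi(a)\in A_i$ for all $a\in\dom\varphi$ and all $i$.

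\begin{fact}[Lazard correspondence; \cite{Laz}, {\cite[Chapter 10]{Khu}}]\label{fact:lazard}
Let $p>c$ and let $q$ be a power of $p$. The Baker--Campbell--Hausdorff formula turns a Lie ring $L$ of class at most $c$ with $qL=0$ into a group in $\Nil_c$ of exponent dividing $q$, on the same underlying set. Every such group arises from a unique such Lie ring. A map is a homomorphism of the Lie rings if and only if it is a homomorphism of the groups.
\end{fact}

In particular subgroups correspond to subrings, systems to systems, and solutions to solutions.

\subsection{Finite quotients}

\begin{fact}[\cite{BS}]\label{fact:bs}
The group $\vect{t_1,t_2\mid t_1^{-1}t_2^2t_1t_2^{-3}}$ is not Hopfian, and hence is not residually finite.
\end{fact}

\begin{fact}[Slobodskoi \cite{Slo}; see {\cite[Theorem 2.1]{BW1}}]\label{fact:slo}
There is a finitely presented group for which no algorithm decides whether a given word in the generators has nontrivial image in some finite quotient.
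\end{fact}

\section{Nilpotent groups of class 2}\label{sec:two}

\subsection{Two lemmas on abelian groups}

Recall that an abelian group of finite exponent is a direct sum of cyclic groups, so each of its finite subsets lies in a finite direct summand. The first lemma is standard.

\begin{lemma}\label{lem:summand}
Let $H$ be a finite direct summand of an abelian group $V$. Let $g\in\Aut(V)$ and let $D\leq H$ satisfy $g(D)\leq H$. Then $g|_D$ extends to an automorphism of $H$.
\end{lemma}

\begin{proof}
Let $\rho:V\to H$ be a projection, and put $f=\rho g|_H$ and $f'=\rho g^{-1}|_H$. Then $f$ extends $g|_D$, and $f'f$ is the identity on $D$. By Fitting's lemma, $H=H_0\oplus H_1$ with $f'f$ bijective on $H_0$ and nilpotent on $H_1$, and necessarily $D\leq H_0$. The map $f|_{H_0}$ has a left inverse, so $H=f(H_0)\oplus H_2$ for some $H_2$. Cancellation for finite abelian groups gives an isomorphism $H_1\to H_2$. Its direct sum with $f|_{H_0}$ is the required automorphism.
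\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $Z$ be a divisible central subgroup of a group $E$, with $E/Z$ abelian. Let $U$ be a finite abelian group and $\eta:U\to E/Z$ a homomorphism. Then $\eta$ lifts to a map $\sigma:U\to E$ such that $\sigma(0)=1$ and
\[\sigma(u+v)=\sigma(u)\sigma(v)\beta(u,v)\]
for a bilinear map $\beta:U\times U\to Z$.
\end{lemma}

\begin{proof}
Write $U=\vect{u_1}\oplus\dots\oplus\vect{u_k}$ with $u_i$ of order $n_i$. As $Z$ is divisible and central, $\eta(u_i)$ has a lift $x_i$ with $x_i^{n_i}=1$. Put $\sigma(\sum a_iu_i)=x_1^{a_1}\cdots x_k^{a_k}$. Commutators in $E$ lie in $Z$, so the formula holds with
\[\beta\Big(\sum a_iu_i,\sum b_ju_j\Big)=\prod_{i>j}[x_i,x_j]^{-a_ib_j}.\qedhere\]
\end{proof}

\subsection{The Herwig--Lascar property}

\begin{theorem}\label{thm:two}
The varieties $\Nil_1$ and $\Nil_2$ have the Herwig--Lascar property.
\end{theorem}

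\begin{proof}
Let $(G;g_1,\dots,g_r)$ be a solution of $(A;\varphi_1,\dots,\varphi_r)$ with $G\in\Nil_2$. We may assume that $G$ is generated by the images of $A$ under $\vect{g_1,\dots,g_r}$. Then $G$ is locally finite, and $V=G/G'$ has finite exponent. Let $H$ be a finite direct summand of $V$ containing the image of $A$. If $G$ is abelian, then $H$ is a solution by Lemma \ref{lem:summand}. This deals with $\Nil_1$.

In general, choose a finite subgroup $P_0\geq A$ of $G$ whose image in $V$ is $H$. Put
\[E_0=\vect{P_0,g_1(P_0),\dots,g_r(P_0)},\qquad Z_0=E_0\cap G'.\]
Embed the finite abelian group $Z_0$ in $Z=(\Q/\Z)^d$ for some $d$, and write $Z$ multiplicatively. Any isomorphism between finite subgroups of $Z$ extends to an automorphism of $Z$. Indeed, it extends to their divisible hulls, and these have isomorphic complements because the $\ell$-rank of $Z$ is finite for each prime $\ell$. Let $\zeta_i\in\Aut(Z)$ extend the restriction of $g_i$ to $P_0\cap G'$.

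Let $E$ be the central product of $E_0$ and $Z$ over $Z_0$, and let $P=P_0Z\leq E$. We identify $E/Z$ with $E_0/Z_0\leq V$ and write $\bar x$ for the class of $x\in E$. Thus $P/Z=H$. For $a\in P$ and $\chi\in\Hom(H,Z)$, define $\lambda_{a,\chi}:P\to P$ by
\[\lambda_{a,\chi}(y)=ay\chi(\bar y).\]
We have $\lambda_{a,\chi}\lambda_{b,\psi}=\lambda_{ab\chi(\bar b),\chi\psi}$, so these maps form a group $W$ of permutations of $P$. The map $\lambda_{a,\chi}\mapsto(\bar a,\chi)$ is a homomorphism onto the finite abelian group $H\times\Hom(H,Z)$. Its kernel is central and isomorphic to $Z$. Hence $W\in\Nil_2$. We embed $A$ in $W$ by $a\mapsto\lambda_{a,1}$.

\smallskip
\textbf{Claim.} Each $\varphi_i$ extends to an automorphism of $W$.

\emph{Proof of Claim.} We drop the index $i$. The maps $g|_{P_0}$ and $\zeta$ agree on $P_0\cap Z=P_0\cap G'$, so together they define a homomorphism $\tilde g:P\to E$. Let $\bar g$ be the automorphism of $V$ induced by $g$, and let $D\leq H$ be the image of $\dom\varphi$. By Lemma \ref{lem:summand}, some $\alpha\in\Aut(H)$ agrees with $\bar g$ on $D$. Then $\alpha-\bar g$ induces a homomorphism $\eta:H/D\to E/Z$. Take $\sigma$ and $\beta$ from Lemma \ref{lem:quadratic}, and pull them back along $P\to H/D$. Define
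\[\pi(x)=\tilde g(x)\sigma(x)\qquad(x\in P).\]
The class of $\pi(x)$ is $\alpha(\bar x)$, and $\pi(xz)=\pi(x)\zeta(z)$ for $z\in Z$. So $\pi$ is a permutation of $P$. Moreover
\[\pi(xy)=\pi(x)\pi(y)\theta(\bar x,\bar y),\qquad\text{where }\theta(\bar x,\bar y)=[\tilde g(y),\sigma(x)]\,\beta(x,y),\]
and $\theta:H\times H\to Z$ is bilinear. It follows that
\[\pi\lambda_{a,\chi}\pi^{-1}=\lambda_{\pi(a),\chi'},\qquad\text{where }\chi'(\alpha(h))=\theta(\bar a,h)\,\zeta(\chi(h)).\]
The map $(a,\chi)\mapsto(\pi(a),\chi')$ is a bijection, so $\pi$ normalizes $W$. If $a\in\dom\varphi$, then $\sigma(a)=1$ and $\theta(\bar a,\cdot)=1$. Hence $\pi\lambda_{a,1}\pi^{-1}=\lambda_{\varphi(a),1}$. This proves the claim.
\smallskip

Let $n=|A|$. Each of the finitely many cosets of $Z$ in $W$ contains at most $n^d$ elements of order dividing $n$. These elements therefore generate a finite characteristic subgroup of $W$. It contains $A$, so it is a finite solution.
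\end{proof}

\begin{corollary}
For $c\leq 2$, it is decidable whether a system has a finite solution in $\Nil_c$.
\end{corollary}

\begin{proof}
The solutions in $\Nil_c$ are the models of a finite first-order theory which can be computed from the system. Search simultaneously for a finite model and for a proof of inconsistency. By Theorem \ref{thm:two}, one of the searches ends.
\end{proof}

\section{Nilpotent groups of class at least 3}\label{sec:three}

\subsection{Stages of the construction}

In this section we fix $c\geq 3$, a prime $p>c$, and a finitely presented group $\Gamma=\vect{t_1,\dots,t_r\mid\RR}$. We set
\[s=r+3,\qquad e=s+1,\qquad q=p^{2e}.\]
All Lie rings in this section have class at most $c$. Let $w$ be a word in the generators of $\Gamma$. We encode the condition $w\neq1$ in three stages.

\begin{itemize}
\item[(I)] We define a \emph{$w$-configuration} in a Lie ring with $r$ automorphisms. From it we read off a quotient of $\Gamma$ in which $w\neq 1$. The quotient is finite if the Lie ring is.
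\item[(II)] From a quotient of $\Gamma$ in which $w\neq 1$ we build a Lie ring with a $w$-configuration. The Lie ring is finite if the quotient is.
\item[(III)] We cut a $w$-configuration down to a system whose size is bounded in terms of $w$.
\end{itemize}

The Lazard correspondence is applied at the end, in Subsection \ref{subsec:conclusion}.

\subsection{Stage I - From configurations to quotients}

\begin{definition}\label{def:U}
Let $L$ be a Lie ring and $1\leq j\leq s$.
\begin{enumerate}
\item $U_j(L)$ is the set of $x\in L$ such that, for some $x_0,x_1,x_2\in L$,
\[p^ex=0\quad\text{and}\quad p^jx=p^{2j}x_0+[x_1,x_2].\]
\item $U_j^*(L)$ is the set of $y\in L$ such that, for some $y_0,\dots,y_{c-1}\in L$,
\[y=p^ey_0+p^j[y_1,\dots,y_{c-1}]\quad\text{and}\quad p^{2j}[y_1,\dots,y_{c-1}]=0.\]
\end{enumerate}
\end{definition}

These sets are invariant under $\Aut(L)$, and they can only grow when $L$ is enlarged.

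\begin{lemma}\label{lem:orth}
If $x\in U_j(L)$ and $y\in U_j^*(L)$, then $[x,y]=0$.
\end{lemma}

\begin{proof}
Put $n=[y_1,\dots,y_{c-1}]$. Since $[\gamma_2(L),\gamma_{c-1}(L)]=0$, we have
\[[x,y]=[p^ex,y_0]+[p^jx,n]=[x_0,p^{2j}n]+[[x_1,x_2],n]=0.\qedhere\]
\end{proof}

\begin{definition}\label{def:config}
Let $\bar g=(g_1,\dots,g_r)$ be automorphisms of $L$, and let $g_0$ be the identity. A \emph{$w$-configuration} in $(L;\bar g)$ is a tuple $(b,b',y,y')$ from $L$ such that:
\begin{itemize}
\item[(C1)] $b\in U_1(L)$, $y'\in U_1^*(L)$, $b'\in U_2(L)$ and $y\in U_2^*(L)$;
\item[(C2)] $g_ib+b'\in U_{i+3}(L)$ and $g_iy-y'\in U^*_{i+3}(L)$ for $0\leq i\leq r$;
\item[(C3)] $\rho(\bar g)b=b$ for every $\rho\in\RR$;
\item[(C4)] $[w(\bar g)b,y]\neq[b,y]$.
\end{itemize}
\end{definition}

Condition (C3) imposes the relators at a single point only. The role of (C1) and (C2) is to extend its effect to their conjugates.

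\begin{proposition}\label{prop:stageI}
Suppose that $(L;\bar g)$ contains a $w$-configuration, and let $G=\vect{g_1,\dots,g_r}\leq\Aut(L)$. Then some quotient of $G$ is a quotient of $\Gamma$ in which $w\neq1$. In particular, if $L$ is finite, then $w\neq 1$ in a finite quotient of $\Gamma$.
\end{proposition}

\begin{proof}
For $u,v\in G$ put $f(u,v)=[ub,vy]$. By (C1) and Lemma \ref{lem:orth}, $[ub,vy']=[ub',vy]=0$ for all $u,v\in G$. By (C2) and the same lemma,
\[0=[u(g_ib+b'),v(g_iy-y')]=f(ug_i,vg_i)-[ub',vy'].\]
Comparing with the case $i=0$ gives $f(ug_i,vg_i)=f(u,v)$. As the $g_i$ generate $G$,
\[f(uh,vh)=f(u,v)\qquad\text{for all }u,v,h\in G.\]
Let $G_0$ be the subgroup of those $k\in G$ such that $f(uk,v)=f(u,v)$ for all $u,v$. It is normal, since for $k\in G_0$ and $h\in G$ we have
\[f(uhkh^{-1},v)=f(uhk,vh)=f(uh,vh)=f(u,v).\]
By (C3), $\rho(\bar g)\in G_0$ for every $\rho\in\RR$. By (C4), $w(\bar g)\notin G_0$. So $t_i\mapsto g_iG_0$ defines a surjection $\Gamma\to G/G_0$ which does not kill $w$.
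\end{proof}

\subsection{Stage II - From quotients to configurations}

We first explain how to turn the terms of a Lazard series into sets of brackets. The construction is a Lie version of Lazard's groups of polynomial sequences \cite{Laz}.

\begin{lemma}\label{lem:poly}
Let $K$ be a Lie ring with $qK=0$ and with a Lazard series $(K_i)$ of length $c$. There is a Lie ring $L\geq K$ of class at most $c$, with $qL=0$, such that:
\begin{enumerate}
\item for $2\leq i\leq c$, each element of $K_i$ has the form $[x_1,\dots,x_i]$ with $x_1,\dots,x_i\in L$;
\item every action of a group on $K$ by automorphisms preserving $(K_i)$ extends to $L$;
\item $L$ is finite if $K$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Lie ring $K[X]=K\otimes\Z[X]$, let
\[P_i=\Big\{\sum_{n\geq 0} a_nX^n: a_n\in K_{n+i}\text{ for all }n\Big\}\qquad(i\geq 1).\]
Then $[P_i,P_j]\leq P_{i+j}$ and $P_{c+1}=0$, and the derivation $d/dX$ maps $P_i$ into $P_{i+1}$. Let $L$ be the semidirect product $P_1\oplus(\Z/q\Z)\partial$, where $[f,\partial]=df/dX$. The chain $L\geq P_2\geq\dots\geq P_{c+1}$ is a Lazard series, so $L$ has class at most $c$. It contains $K$ as the constant polynomials. Let $a\in K_i$ with $i\leq c$. As $(i-1)!$ is invertible modulo $q$, we have
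\[a=\Big[\frac{aX^{i-1}}{(i-1)!},\partial,\dots,\partial\Big]\]
with $i-1$ copies of $\partial$. This proves (1). For (2), act on the coefficients and fix $\partial$. Part (3) is clear.
\end{proof}

\begin{proposition}\label{prop:stageII}
Let $\Delta$ be a quotient of $\Gamma$ in which $w\neq 1$. Then there is a Lie ring $L$ with $qL=0$, and there are automorphisms $\bar g$ of $L$, such that $(L;\bar g)$ contains a $w$-configuration. If $\Delta$ is finite, then so is $L$.
\end{proposition}

\begin{proof}
We write $t_i$ also for the image of $t_i$ in $\Delta$, and put $t_0=1$. Let $V$ be the free abelian group with basis $\{b_u,b'_u:u\in\Delta\}$. The group $\Delta$ acts on $V$ by left multiplication of the indices. Consider the $\Delta$-invariant subgroups
\[V_1=\vect{b_u:u\in\Delta},\quad V_2=\vect{b'_u:u\in\Delta},\quad V_{i+3}=\vect{b_{ut_i}+b'_u:u\in\Delta},\]
where $0\leq i\leq r$. Form the abelian group
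\[M=V/p^eV\oplus\bigoplus_{k=1}^{s}V_k/qV_k,\]
with its natural maps $\iota_0:V\to M$ and $\iota_k:V_k\to M$. Let $N\leq M$ be generated by the elements
\[p^k\iota_0(v)+p^{2k}\iota_k(v)\qquad(1\leq k\leq s,\ v\in V_k).\]
Put $Z=q^{-1}\Z/\Z$ and $M^*=\Hom(M,Z)$, and let $N^*\leq M^*$ be the annihilator of $N$.

Make $K=M\oplus M^*\oplus Z$ into a Lie ring in which $M$ and $M^*$ are abelian, $Z$ is central, and $[m,m^*]=m^*(m)$. For $1\leq i\leq c$, let $K_i=M_i\oplus M_i^*\oplus Z$, where
\[
M_i=\begin{cases}M&i=1,\\ N&i=2,\\ 0&i\geq 3,\end{cases}
\qquad
M_i^*=\begin{cases}M^*&i\leq c-2,\\ N^*&i=c-1,\\ 0&i= c.\end{cases}
\]
We have $K_1=K$ because $c\geq 3$. All brackets lie in $Z\leq K_c$, and $[M_i,M_j^*]=0$ whenever $i+j>c$. So, with $K_{c+1}=0$, this is a Lazard series. The group $\Delta$ acts on $M$ preserving $N$, contragrediently on $M^*$, and trivially on $Z$. This action preserves the bracket and the series. Let $L\geq K$ be given by Lemma \ref{lem:poly}, and let $g_i$ be the action of $t_i$ on $L$. If $\Delta$ is finite, so are $K$ and $L$.

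For $\mu\in\Hom(V,\Z)$, define $\bar\mu\in M^*$ by $\bar\mu(\iota_0v)=\mu(v)/p+\Z$ and $\bar\mu\iota_k=0$ for $k\geq1$. The maps $\iota_0$ and $\mu\mapsto\bar\mu$ are additive and $\Delta$-equivariant.

\smallskip
\textbf{Claim.} Let $1\leq j\leq s$. If $v\in V_j$, then $\iota_0(v)\in U_j(L)$. If $\mu(V_j)=0$, then $\bar\mu\in U_j^*(L)$.

\emph{Proof of Claim.} We have $p^e\iota_0(v)=0$ and $p^j\iota_0(v)\in p^{2j}M+N$. As $N\leq K_2$, the first assertion follows from Lemma \ref{lem:poly}(1).

For the second, define $m,n\in M^*$ by the following values modulo $\Z$:
\begin{align*}
n(\iota_0v)&=\frac{\mu(v)}{p^{j+1}}, & m(\iota_0v)&=0,\\
n(\iota_kv)&=-\frac{\mu(v)}{p^{j+k+1}}, & m(\iota_kv)&=\frac{\mu(v)}{p^{e+k+1}} &&(1\leq k<j),\\
n(\iota_kv)&=0, & m(\iota_kv)&=0 &&(j\leq k\leq s).
\end{align*}
These are well defined, since $j+1\leq e$ and all the exponents are at most $2e$. The exponents occurring in $n$ are at most $2j$, so $p^{2j}n=0$. Evaluating on each summand gives $\bar\mu=p^em+p^jn$.

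Next we evaluate $n$ on a generator $p^k\iota_0(v)+p^{2k}\iota_k(v)$ of $N$. If $k<j$, the two terms cancel. If $k=j$, then $\mu(v)=0$. If $k>j$, the first term is an integer and the second is zero. Thus $n\in N^*\leq K_{c-1}$. By Lemma \ref{lem:poly}(1), $n$ is a bracket of $c-1$ elements of $L$. This proves the claim.
\smallskip

Let $\lambda,\lambda'\in\Hom(V,\Z)$ give the coefficients of $b_1$ and of $b'_1$ respectively, where the subscript is the identity of $\Delta$. Put
\[b=\iota_0(b_1),\qquad b'=\iota_0(b'_1),\qquad y=\bar\lambda,\qquad y'=\overline{\lambda'}.\]
Since $\lambda'(V_1)=\lambda(V_2)=0$, the claim gives (C1). We have $t_ib_1+b'_1\in V_{i+3}$. The functional $t_i\lambda$ gives the coefficient of $b_{t_i}$, so $t_i\lambda-\lambda'$ vanishes on every $b_{ut_i}+b'_u$. The claim therefore gives (C2) as well. Condition (C3) holds because the $g_i$ come from an action of $\Delta$. Finally $[b,y]=1/p+\Z\neq 0$, whereas $[w(\bar g)b,y]=0$ because $w\neq1$ in $\Delta$. This is (C4).
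\end{proof}

\subsection{Stage III - Finite systems}

The last stage follows the classical passage from word problems to embedding problems for finite partial structures, due to Evans \cite{Eva}.

\begin{definition}
A \emph{$w$-system} is a system $(A;\varphi_1,\dots,\varphi_r)$, where $A$ is a Lie ring with $qA=0$, in which some tuple $(b,b',y,y')$ satisfies (C1)--(C4) with $A$ in place of $L$ and $\varphi_i$ in place of $g_i$ for $1\leq i\leq r$. Words are evaluated one letter at a time, and all the values involved are required to be defined.
\end{definition}

Every Lie ring which is a solution of a $w$-system contains a $w$-configuration.

\begin{lemma}\label{lem:stageIII}
There is a computable function $w\mapsto\nu(w)$ with the following property. If $qL=0$ and $(L;\bar g)$ contains a $w$-configuration, then $(L;\bar g)$ is a solution of a $w$-system of cardinality at most $\nu(w)$.
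\end{lemma}

\begin{proof}
Let $A$ be the subring of $L$ generated by:
\begin{itemize}
\item the elements $b,b',y,y'$, and $g_ib,g_iy$ for $1\leq i\leq r$;
\item the elements $u(\bar g)b$, where $u$ is a nonempty final segment of a word in $\RR\cup\{w\}$;
\item for each of the $2s$ memberships in (C1) and (C2), a choice of the auxiliary elements from Definition \ref{def:U}.
\end{itemize}
The number $\ell$ of entries in this list can be computed from $w$, and $|A|\leq q^{\ell+\ell^2+\dots+\ell^c}$. Let $\varphi_i$ be the restriction of $g_i$ to $A\cap g_i^{-1}(A)$. Then $(A;\bar\varphi)$ is a $w$-system, and $(L;\bar g)$ is a solution.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{theorem}\label{thm:three}
Let $c\geq 3$ and let $p>c$ be a prime.
\begin{enumerate}
\item There is a system $(A;\varphi_1,\varphi_2)$, with $A$ a finite $p$-group, which has a solution in $\Nil_c$ of exponent dividing $p^{12}$ and no finite solution in $\Nil_c$.
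\item No algorithm decides whether a system has a finite solution in $\Nil_c$. This remains true for systems on groups of exponent dividing a suitable fixed power of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact \ref{fact:lazard}, we may view a $w$-system as a system of groups. Suppose that it has a finite solution $B\in\Nil_c$. The Sylow $p$-subgroup of $B$ is characteristic and contains $A$, so it is again a solution. Its Lie ring is then a finite solution of the $w$-system. By Proposition \ref{prop:stageI} we obtain:
\begin{itemize}
\item[$(*)$] if some $w$-system has a finite solution in $\Nil_c$, then $w\neq 1$ in some finite quotient of $\Gamma$.
\end{itemize}

(1) Let $\Gamma$ be the group in Fact \ref{fact:bs}, so that $r=2$ and $q=p^{12}$. Choose $w$ which is nontrivial in $\Gamma$ and trivial in every finite quotient. Proposition \ref{prop:stageII} with $\Delta=\Gamma$, followed by Lemma \ref{lem:stageIII}, gives a $w$-system with a solution in $\Nil_c$ of exponent dividing $q$. By $(*)$ it has no finite solution in $\Nil_c$.

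(2) Let $\Gamma$ be the group in Fact \ref{fact:slo}. By $(*)$, Proposition \ref{prop:stageII} and Lemma \ref{lem:stageIII}, a word $w$ is nontrivial in some finite quotient of $\Gamma$ if and only if some $w$-system of cardinality at most $\nu(w)$ has a finite solution in $\Nil_c$. Given $w$, we can list these finitely many systems and compute their group tables. An algorithm as in the statement would therefore contradict Fact \ref{fact:slo}.
\end{proof}

Together with Theorem \ref{thm:two}, this gives the following.

\begin{corollary}
The variety $\Nil_c$ has the Herwig--Lascar property if and only if $c\leq 2$.
\end{corollary}

\begin{remark}
The system in Theorem \ref{thm:three}(1) has no finitely generated solution in $\Nil_c$ either. A finitely generated nilpotent group is residually finite, so it has a characteristic subgroup of finite index meeting $A$ trivially. The quotient would be a finite solution.
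\end{remark}

\section{Groups of exponent $p$}\label{sec:p}

In this section $p$ and $c$ are arbitrary unless stated otherwise. Let $\G_{c,p}$ be the class of finite groups $A$ equipped with a Lazard series of length $c$ such that $a^p\in A_{pi}$ for all $i$ and all $a\in A_i$. The terms of the series are named by predicates, so embeddings and partial automorphisms preserve levels. For $p>c$, the condition on powers says only that $A$ has exponent dividing $p$, and $\G_{c,p}$ is the class of Lazard groups of \cite{DMRS}.

\subsection{The Jennings filtration}

Fix $A\in\G_{c,p}$ of order $p^n$, and let $R=\F_p[A]$. Let $R_m$ be the span of the products $(a_1-1)\cdots(a_k-1)$ with $k\geq 0$, $a_j\neq1$ and $\sum_j\lev(a_j)\geq m$. Then $R_0=R$ and $R_lR_m\subseteq R_{l+m}$. The augmentation ideal is nilpotent, so $R_m=0$ for large $m$.

Call a tuple $x=(x_1,\dots,x_n)$ of nontrivial elements a \emph{basis} of $A$ if, for each $i$, its entries of level $i$ project to a basis of the $\F_p$-vector space $A_i/A_{i+1}$. The entries may come in any order. For $d\in\{0,\dots,p-1\}^n$, write
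\[x^d=x_1^{d_1}\cdots x_n^{d_n},\qquad (x-1)^d=(x_1-1)^{d_1}\cdots(x_n-1)^{d_n}.\]
We call $(x-1)^d$ a \emph{monomial} of \emph{weight} $\sum_jd_j\lev(x_j)$. The next lemma goes back to Jennings and Lazard \cite{Jen,Laz}. We include the proof because the freedom in ordering the basis matters below.

\begin{lemma}\label{lem:jennings}
Let $x$ be a basis of $A$.
\begin{enumerate}
\item The monomials of weight at least $m$ form a basis of $R_m$.
\item Every element of $A$ is $x^d$ for a unique $d$.
\item For $a\in A$ and $i\geq1$, we have $a-1\in R_i$ if and only if $a\in A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\operatorname{gr}R=\bigoplus_m R_m/R_{m+1}$. For $a\in A_i$, let $\delta_i(a)$ be the class of $a-1$ in $R_i/R_{i+1}$. Put $\xi_j=\delta_{\lev(x_j)}(x_j)$, and let $\Lambda$ be the span of $\xi_1,\dots,\xi_n$. We use the identities
\begin{gather*}
ab-1=(a-1)+(b-1)+(a-1)(b-1),\\
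(a-1)(b-1)-(b-1)(a-1)=ba([a,b]-1),\qquad (a-1)^p=a^p-1.
\end{gather*}
By the first, $\delta_i$ is a homomorphism, and it vanishes on $A_{i+1}$. So $\Lambda$ contains every $\delta_i(a)$, and hence generates $\operatorname{gr}R$. By the other two, $\Lambda$ contains $\xi_j\xi_k-\xi_k\xi_j$ and $\xi_j^p$. Induction on the length of a product now shows that the elements $\xi_1^{d_1}\cdots\xi_n^{d_n}$ with all $d_j<p$ span $\operatorname{gr}R$. There are $p^n=\dim\operatorname{gr}R$ of them, so they form a basis. This gives (1).

Each monomial is a linear combination of the elements $x^d$. So these $p^n$ elements span $R$, which gives (2). If $a$ has level $i$, then $\delta_i(a)$ is a nontrivial linear combination of the $\xi_j$, so $a-1\in R_i\setminus R_{i+1}$. This gives (3).
\end{proof}

\subsection{The Hrushovski property}

Let $J_i$ be the space of linear maps $T:R\to R$ such that $T(R_m)\subseteq R_{m+i}$ for all $m$. We regard permutations of $A$ as linear maps of $R$, and define
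\[W_i=\Sym(A)\cap(1+J_i)\quad(i\geq1),\qquad W(A)=W_1.\]
For $a\in A$, let $\lambda_a$ be left multiplication by $a$.

\begin{lemma}\label{lem:W}
With the series $(W_i)$, the group $W(A)$ belongs to $\G_{c,p}$, and $a\mapsto\lambda_a$ is an embedding of $A$ in $W(A)$.
\end{lemma}

\begin{proof}
We have $J_iJ_j\subseteq J_{i+j}$, and $J_i=0$ for large $i$. So each $1+J_i$ is a group. The identities in the previous proof give $[W_i,W_j]\leq W_{i+j}$, and $\pi^p\in W_{pi}$ for $\pi\in W_i$. Let $\pi\in W_{c+1}$ and $a\in A$. Then $\pi(a)-a$ lies in the ideal $R_{c+1}$, so $a^{-1}\pi(a)=1$ by Lemma \ref{lem:jennings}(3). Thus $W_{c+1}=1$. Finally, $\lambda_a\in W_i$ if and only if $a-1\in R_i$, that is, if and only if $a\in A_i$.
\end{proof}

\begin{theorem}\label{thm:eppa}
The group $W(A)$ is a coherent witness for $A$. Hence $\G_{c,p}$ has the coherent Hrushovski property.
\end{theorem}

\begin{proof}
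For each subgroup $H\leq A$, fix a tuple $t_H$ of nontrivial elements of $A$, listed by increasing level, whose entries of level $i$ project to a basis of $A_i/(H\cap A_i)A_{i+1}$. If $h$ is a basis of $H$ for the induced series, then the concatenation $(h,t_H)$ is a basis of $A$. By Lemma \ref{lem:jennings}(2), applied to $A$ and to $H$, every element of $A$ is uniquely of the form $a\,t_H^d$ with $a\in H$.

Let $\varphi:H\to H'$ be a partial automorphism. It preserves levels, so $t_H$ and $t_{H'}$ have the same length, and corresponding entries have the same level. Define $\pi_\varphi\in\Sym(A)$ by
\[\pi_\varphi(a\,t_H^d)=\varphi(a)\,t_{H'}^d.\]
This map sends each product $(h,t_H)^d$ to $(\varphi(h),t_{H'})^d$. By linearity, it sends each monomial in the basis $(h,t_H)$ to the corresponding monomial in the basis $(\varphi(h),t_{H'})$, which has the same weight. By Lemma \ref{lem:jennings}(1), $\pi_\varphi(R_m)=R_m$ for all $m$.

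It follows that $\pi_\varphi$ normalizes each $W_i$, so conjugation by $\pi_\varphi$ is an automorphism of $W(A)$. It extends $\varphi$, since $\pi_\varphi\lambda_a=\lambda_{\varphi(a)}\pi_\varphi$ for $a\in H$. If $\psi$ has domain $H'$, then $\pi_{\psi\varphi}=\pi_\psi\pi_\varphi$. This is coherence.
\end{proof}

We return to the language of pure groups for two consequences.

\begin{corollary}\label{cor:expp}
Let $p>c$, and let $(A;\bar\varphi)$ be a system in which $A$ is a group of exponent dividing $p$. The following are equivalent:
\begin{enumerate}
\item the system has a solution in $\Nil_c$;
\item the $\varphi_i$ preserve a common Lazard series of length $c$ of $A$;
\item the system has a finite solution in $\Nil_c$ of exponent dividing $p$.
\end{enumerate}
In particular, the variety of groups in $\Nil_c$ of exponent dividing $p$ has the Herwig--Lascar property.
\end{corollary}

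\begin{proof}
If $B\in\Nil_c$ is a solution, the series $(A\cap\gamma_i(B))$ is as in (2). Theorem \ref{thm:eppa} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{corollary}\label{cor:unbounded}
For a system of groups $(A;\bar\varphi)$, the following are equivalent:
\begin{enumerate}
\item the system has a nilpotent solution;
\item the $\varphi_i$ preserve a common central series $A=C_0\geq\dots\geq C_l=1$;
\item the system has a finite nilpotent solution.
\end{enumerate}
\end{corollary}

\begin{proof}
As before, only (2)$\Rightarrow$(3) needs an argument. The system is the direct product of its restrictions to the Sylow subgroups of $A$, so we may assume that $A$ is a $p$-group. The $\varphi_i$ also preserve the subgroups $\{a\in C_k:a^{p^j}\in C_{k+1}\}$. After inserting these, we may assume that the factors of the series have exponent dividing $p$.

Put $A_i=C_k$ for $p^{k-1}<i\leq p^k$, where $C_k=1$ for $k\geq l$. Suppose that $i\leq j$ and $p^{k-1}<j\leq p^k$. Then $[A_i,A_j]$ and the $p$th powers of elements of $A_j$ lie in $C_{k+1}$, while $i+j$ and $pj$ are at most $p^{k+1}$. So $(A_i)$ makes $A$ a member of $\G_{p^l,p}$, and Theorem \ref{thm:eppa} applies.
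\end{proof}

Thus the system of Theorem \ref{thm:three}(1) does have finite nilpotent solutions, all of class greater than $c$.

\begin{question}
Let $p>c\geq 3$. What is the least $k$ such that the variety of groups in $\Nil_c$ of exponent dividing $p^k$ fails the Herwig--Lascar property? By Corollary \ref{cor:expp} and Theorem \ref{thm:three}, we have $2\leq k\leq 12$.
\end{question}

\subsection{The size of witnesses}

Let $\varepsilon_{c,p}(n)$ be the least $m$ such that every member of $\G_{c,p}$ of order $p^n$ has a witness in $\G_{c,p}$ of order at most $p^m$.

\begin{theorem}\label{thm:size}
For $c\geq 2$,
\[\varepsilon_{c,p}(n)=\Big(1-\frac1c\Big)^{c-1}\frac{n^c}{c!}+O(n^{c-1}),\]
where the implied constant depends only on $c$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $x$ be a basis of $A$, with $n_i$ entries of level $i$. Let $f_j:R\to\F_p$ give the coefficient of the monomial $x_j-1$. Then $f_j(x^d)=d_j$, so the $f_j$ separate the elements of $A$. Hence an element $\pi\in W(A)$ is determined by the $n$ functionals $f_j\circ(\pi-1)$. If $x_j$ has level $i$, then $f_j$ vanishes on $R_{i+1}$, so $f_j\circ(\pi-1)$ vanishes on $R_i$. Therefore
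\[\log_p|W(A)|\leq\sum_{i=1}^c n_i\dim(R/R_i).\]
Now $\dim(R/R_i)$ is the number of monomials of weight less than $i$. There are $O(n^{c-2})$ monomials of total degree at most $c-2$. Any other monomial of weight less than $c$ has weight and degree $c-1$, and involves only entries of level $1$. So
\[\log_p|W(A)|\leq\frac{n_c\,n_1^{c-1}}{(c-1)!}+O(n^{c-1}).\]
As $n_1+n_c\leq n$, the inequality of arithmetic and geometric means gives $n_cn_1^{c-1}\leq(c-1)^{c-1}(n/c)^c$, which is the required bound.

\emph{Lower bound.} Let $S=\F_p[u_1,\dots,u_{c-1}]/(u_1^2,\dots,u_{c-1}^2)$ and $E=\F_pv\oplus S$. Grade $E$ by giving $v$ degree $0$ and a product of $k$ variables degree $k+1$. Let $D_i$ be the group of linear maps $1+T$ of $E$ such that $T$ raises degrees by at least $i$. As in Lemma \ref{lem:W}, this series makes $D=D_1$ a member of $\G_{c,p}$, and $\log_p|D|$ depends only on $c$.

For $f\in S$, let $\tau_f\in D$ fix $S$ pointwise and send $v$ to $v+f$. Let $a_i\in D$ fix $v$ and act on $S$ as multiplication by $1+u_i$. The elements $a_1,\dots,a_{c-1}$ commute, have order $p$, and are independent modulo $D_2$. Since $[\tau_f,a_i]=\tau_{-u_if}$, the element
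\[z_1=[\tau_1,a_1,\dots,a_{c-1}]\in D_c\]
is nontrivial. Let $A$ be the direct product of $D$ with cyclic groups of order $p$ generated by $a_c,\dots,a_k$, placed at level $1$, and by $z_2,\dots,z_l$, placed at level $c$. The subgroup $\vect{a_1,\dots,a_k,z_1,\dots,z_l}$ is elementary abelian of rank $k+l$, and it meets each of $A_2,\dots,A_c$ in $Z=\vect{z_1,\dots,z_l}$. So any permutation of the $a_i$, together with any permutation of the $z_j$, defines a partial automorphism of $A$.

Let $B\in\G_{c,p}$ be a witness for $A$. For $I=\{i_1<\dots<i_{c-1}\}\subseteq\{1,\dots,k\}$, the map
\[\mu_I(b)=[b,a_{i_1},\dots,a_{i_{c-1}}]\]
is a homomorphism $B\to B_c$. Given such an $I$ and $j\leq l$, choose a partial automorphism as above which sends $(a_1,\dots,a_{c-1},z_1)$ to $(a_{i_1},\dots,a_{i_{c-1}},z_j)$, and extend it to $g\in\Aut(B)$. Then $\mu_I(g\tau_1)=z_j$. For $I'\neq I$ we have $\mu_{I'}(g\tau_1)=1$, because $a_c,\dots,a_k$ are central in $A$. Hence the image of $(\mu_I)_I$ contains $\prod_IZ$, and
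\[\log_p|B|\geq l\binom{k}{c-1}.\]
Since $\log_p|A|-k-l$ depends only on $c$, for large $n$ we can arrange $|A|=p^n$ with $k=(c-1)n/c+O(1)$ and $l=n/c+O(1)$. This gives the lower bound.
\end{proof}

\section{Automorphisms of generic nilpotent groups}\label{sec:generic}

\subsection{Amalgamation with automorphisms}

For $p>c$, the first part of the next lemma is known from \cite{Mai,Bau,DMRS}. We derive it from Theorem \ref{thm:eppa} by the usual argument.

\begin{lemma}\label{lem:amalgam}
\begin{enumerate}
\item The class $\G_{c,p}$ is a Fra\"iss\'e class.
\item For each $r$, the class of members of $\G_{c,p}$ equipped with $r$ automorphisms has the joint embedding and amalgamation properties.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\G_{c,p}$ is closed under substructures and finite direct products. In both parts, joint embedding is amalgamation over the trivial group. Let $A,B\in\G_{c,p}$ have a common substructure $C$.

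(1) The map $(x,1)\mapsto(1,x)$, for $x\in C$, is a partial automorphism of $A\times B$. Extend it to an automorphism $g$ of $D=W(A\times B)$. The embeddings $a\mapsto g(a,1)$ and $b\mapsto(1,b)$ agree on $C$.

(2) Suppose that $A$ and $B$ carry automorphisms $\alpha_i$ and $\beta_i$ which restrict to the same automorphism of $C$, for $1\leq i\leq r$. Let $G\leq\Aut(A)\times\Aut(B)$ be the finite group generated by the pairs $(\alpha_i,\beta_i)$. It acts on $A$ and on $B$, and the two actions agree on $C$. View $A$ and $B$ inside an amalgam $D$, and embed each of them in $D^G$ by $x\mapsto(g^{-1}x)_{g\in G}$. These embeddings preserve levels and agree on $C$. They are equivariant for the action $(hf)(g)=f(h^{-1}g)$ of $G$ on $D^G$.
\end{proof}

Let $\bfG_{c,p}$ be the Fra\"iss\'e limit of $\G_{c,p}$. It is nilpotent of finite exponent, so it is uniformly locally finite and hence $\omega$-categorical. For $p>c$ it is the generic $c$-nilpotent group of exponent $p$. In that case its distinguished series is its lower central series \cite{DMRS}, so $\Aut(\bfG_{c,p})$ is also the automorphism group of the pure group.

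\subsection{Ample generics}

A Polish group $G$ has \emph{ample generics} if, for every $r$, the diagonal conjugation action of $G$ on $G^r$ has a comeagre orbit.

\begin{fact}[\cite{HHLS}, {\cite[Section 6]{KR}}]\label{fact:KR}
Let $\mathcal K$ be a Fra\"iss\'e class of finite structures with the Hrushovski property, and let $M$ be its limit. Suppose that, for each $r$, the members of $\mathcal K$ equipped with $r$ automorphisms form a class with the joint embedding and amalgamation properties. Then $\Aut(M)$ has ample generics. Consequently every subgroup of index less than $2^{\aleph_0}$ is open, and every homomorphism from $\Aut(M)$ to a separable topological group is continuous.
\end{fact}

\begin{theorem}\label{thm:generic}
The group $\Aut(\bfG_{c,p})$ has ample generics and a dense locally finite subgroup. In particular it is amenable as a topological group, and it has the small index and automatic continuity properties.
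\end{theorem}

\begin{proof}
Ample generics and the last two properties follow from Theorem \ref{thm:eppa}, Lemma \ref{lem:amalgam} and Fact \ref{fact:KR}.

For the dense subgroup we argue as in \cite{SS}. Enumerate $\bfG_{c,p}$ as $(x_n)_{n<\omega}$. Put $B_0=1$. Using Theorem \ref{thm:eppa} and homogeneity, choose a finite coherent witness $B_{n+1}\leq\bfG_{c,p}$ for $\vect{B_n,x_n}$. By coherence, extension of automorphisms defines an injective homomorphism $\Aut(B_n)\to\Aut(B_{n+1})$. The direct limit of these finite groups is a locally finite subgroup of $\Aut(\bfG_{c,p})$. It is dense, because any isomorphism between finite substructures is a partial automorphism of some $B_n$, and so extends to an automorphism of $B_{n+1}$. Finally, a topological group with a dense amenable subgroup is amenable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Aschenbrenner and S. Friedl, \emph{A criterion for HNN extensions of finite $p$-groups to be residually $p$}, J. Pure Appl. Algebra 215 (2011), 2280--2289.

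\bibitem{Bau} A. Baudisch, \emph{Free amalgamation and automorphism groups}, J. Symb. Log. 81 (2016), 936--947.

\bibitem{BS} G. Baumslag and D. Solitar, \emph{Some two-generator one-relator non-Hopfian groups}, Bull. Amer. Math. Soc. 68 (1962), 199--201.

\bibitem{BCHK} D. Bradley-Williams, P. J. Cameron, J. Hubi\v{c}ka and M. Kone\v{c}n\'y, \emph{EPPA numbers of graphs}, J. Combin. Theory Ser. B 170 (2025).

\bibitem{BW1} M. R. Bridson and H. Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015), 839--874.

\bibitem{BW2} M. R. Bridson and H. Wilton, \emph{Undecidability and the developability of permutoids and rigid pseudogroups}, Forum Math. Sigma 5 (2017).

\bibitem{Cha} Z. Chatzidakis, \emph{Some remarks on profinite HNN extensions}, Israel J. Math. 85 (1994), 11--18.

\bibitem{DMRS} C. d'Elb\'ee, I. M\"uller, N. Ramsey and D. Siniora, \emph{Model-theoretic properties of nilpotent groups and Lie algebras}, J. Algebra 662 (2025).

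\bibitem{DMRS2} C. d'Elb\'ee, I. M\"uller, N. Ramsey and D. Siniora, \emph{Shirshov's amalgamated free product and generic nilpotent groups}, arXiv:2609.05789.

\bibitem{EG} M. Etedadialiabadi and S. Gao, \emph{Extension properties for partial permutations}, arXiv:2610.04870.

\bibitem{Eva} T. Evans, \emph{Embeddability and the word problem}, J. London Math. Soc. 28 (1953), 76--80.

\bibitem{Hall} P. Hall, \emph{Some constructions for locally finite groups}, J. London Math. Soc. 34 (1959), 305--319.

\bibitem{HL} B. Herwig and D. Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000), 1985--2021.

\bibitem{Her} I. Herzog, \emph{Elementary duality of modules}, Trans. Amer. Math. Soc. 340 (1993), 37--69.

\bibitem{Hig} G. Higman, \emph{Amalgams of $p$-groups}, J. Algebra 1 (1964), 301--305.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) 48 (1993), 204--218.

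\bibitem{Hru} E. Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica 12 (1992), 411--416.

\bibitem{HKN} J. Hubi\v{c}ka, M. Kone\v{c}n\'y and J. Ne\v{s}et\v{r}il, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. 375 (2022), 7601--7667.

\bibitem{Jen} S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. 50 (1941), 175--185.

\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) 94 (2007), 302--350.

\bibitem{Khu} E. I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{Laz} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) 71 (1954), 101--190.

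\bibitem{Mai} B. J. Maier, \emph{On nilpotent groups of exponent $p$}, J. Algebra 127 (1989), 279--289.

\bibitem{RS} C. M. Ringel and M. Schmidmeier, \emph{Submodule categories of wild representation type}, J. Pure Appl. Algebra 205 (2006), 412--422.

\bibitem{Rze} T. Rzepecki, \emph{Inner ultrahomogeneous groups}, arXiv:2405.19640.

\bibitem{SS} D. Siniora and S. Solecki, \emph{Coherent extension of partial automorphisms, free amalgamation and automorphism groups}, J. Symb. Log. 85 (2020), 199--223.

\bibitem{Slo} A. M. Slobodskoi, \emph{Undecidability of the universal theory of finite groups}, Algebra i Logika 20 (1981), 207--230.

\end{thebibliography}

\end{document}
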